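# Sharp threshold and sharp dimension bounds for attractors of a Stokes–plate system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chueshov and Ryzhkova proved that a Stokes fluid coupled to an undamped nonlinear plate has a finite-dimensional global attractor when the plate force is Lipschitz from $H^{2-\varepsilon}$ to $H^{-1/2}$. Such a force loses fewer than $5/2$ derivatives. We extend their theorem to forces that lose $m<3$ derivatives, and to Lipschitz containers. For $2\le m<3$ we bound the dimension by $C(1+L)^{2/(3-m)}$, where $L$ is the Lipschitz constant of the force, and we construct an exponential attractor. The threshold and the bound are both optimal, even among potential forces.

## 1. The problem and the results

### 1.1 Setting

Let $\mathcal O\subset\mathbb R^3$ be a bounded Lipschitz domain. Let $\Omega\subset\partial\mathcal O$ be a Lipschitz domain in the plane $\{x_3=0\}$, and suppose that $\mathcal O$ coincides with $\{x_3<0\}$ near each point of $\Omega$. Put $\Sigma=\partial\mathcal O\setminus\overline\Omega$. For $\nu>0$ consider the model of [1]:

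$$
\begin{aligned}
&v_t-\nu\Delta v+\nabla p=G,\qquad \operatorname{div}v=0\quad\text{in }\mathcal O,\\
&v=0\ \text{ on }\Sigma,\qquad v=(0,0,u_t)\ \text{ on }\Omega,\\
&u_{tt}+\Delta^2u+F(u)=p|_\Omega,\qquad u=\partial_nu=0\ \text{ on }\partial\Omega,\qquad \textstyle\int_\Omega u=0 .
\end{aligned}\tag{1}
$$

**Plate spaces.** Let $Y^0$ be the space of mean-zero functions in $L^2(\Omega)$. Let $A$ be the positive operator in $Y^0$ given by the form $(\Delta u,\Delta w)$ on $H^2_0\cap Y^0$. Put $Y^s=D(A^{s/4})$, with norm $\|\cdot\|_s$ and dual $Y^{-s}$.

For $0\le s\le2$, the space $Y^s$ consists of the mean-zero functions whose zero extension lies in $H^s(\mathbb R^2)$, with equivalent norms. Indeed, the zero-extension spaces form an interpolation scale [14], and a single rank-one projection splits off the mean. In particular $H^{-s}(\Omega)$ maps continuously into $Y^{-s}$.

**Phase space.** Let $V$ be the space of solenoidal $v\in H^1(\mathcal O)^3$ with $v|_\Sigma=0$ and $v^1|_\Omega=v^2|_\Omega=0$. Put $\|v\|_V^2=\nu\|\nabla v\|^2_{L^2}$ and $\gamma v=v^3|_\Omega$. Identify $v$ with the pair $z=(v,\gamma v)$, and let $H$ be the closure of $V$ in $L^2(\mathcal O)^3\times L^2(\Omega)$. The phase space is
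$$\mathcal H=H\times Y^2,\qquad U=(z,u),\qquad \|U\|^2=\|z\|_H^2+\|u\|_2^2 .$$
It is the space $\widehat{\mathcal H}$ of [1]. Put $W=\{\varphi\in V:\gamma\varphi\in Y^2\}$.

**Solutions.** Let $G\in V'$. A solution on $[0,T]$ is a weakly continuous $U:[0,T]\to\mathcal H$ such that $z\in L^2_{\rm loc}((0,T];V)$, $u'=\gamma z$, and
$$
\tfrac d{dt}(z,\varphi)_H+(z,\varphi)_V+(u,\gamma\varphi)_2+\langle F(u),\gamma\varphi\rangle=\langle G,\varphi\rangle\qquad(\varphi\in W)
$$
in distributions. This includes the weak solutions of [1].

**Forces.** Let $0\le a\le2$ and $0\le b<2$. A map $F:Y^2\to Y^{-b}$ has *type $(a,b)$* and *order $m=a+b$* if on each bounded subset of $Y^2$ there is an $L$ such that
$$
\|F(u)-F(\tilde u)\|_{-b}\le L\|u-\tilde u\|_a. \tag{2}
$$
By increasing $a$ we may always assume $m\ge2$. The structural hypotheses of [1] are:

**(P)** $F=\Pi'$ with $\Pi\in C^1(Y^2)$, and for some $\eta<1/2$,
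$$\Pi(u)\ge-\eta\|u\|_2^2-C,\qquad \langle F(u),u\rangle\ge-\eta\|u\|_2^2-C .$$

### 1.2 Previous results

The main theorem of Chueshov and Ryzhkova [1] assumes smooth domains, (P), and type $(2-\varepsilon,1/2)$. It gives a compact global attractor equal to the unstable set of the equilibria. The attractor has finite fractal dimension, and $U'$ is bounded in $\mathcal H$ on it. No estimate of the dimension is given.

Later attractor theorems treat a background Poiseuille flow [2] and the full von Kármán system [3, 4]. To my knowledge, [1] remains the best attractor theorem for (1), and no quantitative dimension bound is known for it. For weakly damped wave systems, sharp bounds in the non-gradient case are proved in [8].

For the linear problem, exponential stability is proved in [1, 5]. Badra and Takahashi [6] proved Gevrey regularity for a two-dimensional fluid. In three dimensions, Avalos, McKnight and McKnight [7] proved the resolvent bound $O(|\tau|^{-1/2+\varepsilon})$ for convex containers with restricted angles. They also record Chueshov's conjecture that the semigroup is analytic.

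### 1.3 New results

**Theorem 1.** *Let $F$ have type $(a,b)$ with $2\le m<3$, and let $G\in V'$. Every $U_0\in\mathcal H$ gives a unique maximal solution. It is continuous in $\mathcal H$ and depends continuously on $U_0$. Hypothesis (P) implies:*

**(D)** *All solutions are global, and the semiflow $S_t$ has a bounded absorbing set.*

*Whenever (D) holds, with or without a potential, the following statements are true. The constants $C,c>0$ depend only on $\mathcal O,\Omega,\nu,a,b$.*

1. *There is a compact global attractor $\mathfrak A\subset\mathcal H$. Under (P) it is the unstable set of the set of equilibria.*
2. *If (2) holds with constant $L$ for the displacements of points of $\mathfrak A$, then*
$$\dim_f\mathfrak A\le C(1+L)^{2/(3-m)} .$$
3. *Suppose (2) holds with constant $L$ for the displacements of points of a bounded absorbing set. Then there is a compact forward invariant set $\mathfrak M$ with $\dim_f\mathfrak M\le C(1+L)^{2/(3-m)}$ that attracts every bounded set at the rate $O(\exp(-c(1+L)^{1/(3-m)}t))$. Dimension and attraction are measured in $\mathcal H$.*
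4. *If $b<1$, every solution belongs to $C^1((0,\infty);\mathcal H)$, and $U'$ is bounded on $\mathfrak A$.*

**Theorem 2 (optimality).** *Fix any $\mathcal O,\Omega,\nu,a,b$ as in §1.1, and let $G=0$.*

1. *Let $2\le m<3$. For every large $L$ there is a bounded force that satisfies (P), satisfies (2) globally with constant $L$, and whose attractor has Hausdorff dimension at least $cL^{2/(3-m)}$.*
2. *Let $m=3$. There is a bounded force satisfying (P), and (2) globally, for which some bounded union of complete trajectories has infinite Hausdorff dimension. Hence no finite-dimensional global attractor exists.*

Theorem 1 contains the theorem of [1]. It also covers the following forces, which [1] does not:

* all forces that are Lipschitz on bounded sets from $H^2_0$ to $H^{-b}$ with $b<1$, including the endpoint $\varepsilon=0$ of [1];
* nonlinear point springs $\sum_i k_i(u(x_i))\delta_{x_i}$ with locally Lipschitz $k_i$, which have type $(1+\varepsilon,1+\varepsilon)$;
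* nonlinear elastic supports along a smooth curve, which have type $(1,1)$.

The von Kármán and Berger forces of [1, §4.1] have order $2$, so for them the bound is $C(1+L)^2$. The forces in Theorem 2 are specially constructed, and I do not claim that the bound is attained for these two models.

We also remove the $\varepsilon$ and the geometric restrictions from the resolvent bound of [7], and show that the resulting exponent $1/2$ is optimal (Theorem 3). In particular, the semigroup is not analytic.

**Method.** The fluid damps plate waves of spatial frequency $K$ at a rate of order $K$. Consequently only $O(t^{-2})$ linear modes survive until time $t$, while the force is a small perturbation up to time $t\sim L^{-1/(3-m)}$. For the lower bound, a slowly growing mode acts as a clock and drives about $K^2$ wave packets into parametric resonance.

**Borrowed ideas.** The covering argument of §4 is the classical one of Ladyzhenskaya and of [11]. The passage from resolvent decay to smoothing is an instance of [9]. Extra space-time regularity for fractionally damped waves appears in [10]. Embedding a time-periodic linear problem in an autonomous one to build counterexamples appears in [12].

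## 2. The linear problem

Let $P_K$ be the spectral projection of $A^{1/4}$ onto $(0,K]$. Extension by zero to a torus and the min–max principle give $\operatorname{rank}P_K\le CK^2$. We write $\langle\tau\rangle=(1+\tau^2)^{1/2}$.

**Lemma 1.** *The map $\gamma:V\to Y^{1/2}$ is bounded. It has a linear right inverse $E$ that is bounded both $Y^{1/2}\to V$ and $Y^0\to H$.*

*Proof.* For a function on $\Omega$, the $H^{1/2}$ norms of its zero extensions to $\partial\mathcal O$ and to $\mathbb R^2$ are equivalent, because the projection in a Lipschitz graph chart is affine on $\Omega$. The first claim follows from the trace and divergence theorems.

Take a right inverse of the trace that is bounded both $H^{1/2}(\partial\mathcal O)\to H^1(\mathcal O)$ and $L^2(\partial\mathcal O)\to L^2(\mathcal O)$. One is obtained from $e^{-|x_3|\langle D\rangle}$ in charts. Use it to extend $(0,0,w1_\Omega)$ to a field $\psi$. Then $\int\operatorname{div}\psi=0$, and Green's formula gives $\|\operatorname{div}\psi\|_{(H^1(\mathcal O))'}\le C\|w\|_0$.

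On a bounded Lipschitz domain, Bogovskii's operator inverts the divergence on mean-zero functions and is bounded both $L^2\to H^1_0$ and $(H^1)'\to L^2$ [13]. Put $Ew=\psi-\operatorname{Bog}(\operatorname{div}\psi)$. ∎

Since $z-E(I-P_K)\gamma z\to z$ as $K\to\infty$, the space $W$ is dense in $V$ and in $H$. For the rest of this section we complexify all spaces.

Let $D(\mathcal A)$ consist of those $(z,u)\in W\times Y^2$ for which some $h\in H$ satisfies
$$(z,\varphi)_V+(u,\gamma\varphi)_2=(h,\varphi)_H\qquad(\varphi\in W).$$
Put $\mathcal A(z,u)=(h,-\gamma z)$. Then $\operatorname{Re}(\mathcal AU,U)=\|z\|_V^2$. To solve $(1+\mathcal A)U=(f_1,f_2)$, substitute $u=\gamma z+f_2$ and apply the Lax–Milgram lemma on $W$. Thus $\mathcal A$ is m-accretive, and $T_t=e^{-t\mathcal A}$ is a contraction semigroup.

Let $J(z,u)=(z,-u)$. The form
$$(\mathcal AU,J\tilde U)=(z,\tilde z)_V+(u,\gamma\tilde z)_2+(\gamma z,\tilde u)_2$$
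is Hermitian. Hence $\mathcal A^*\supset J\mathcal AJ$, and equality follows from maximality.

If $f=(f_1,f_2)\in L^1(0,T;\mathcal H)$, the mild solution of $U'+\mathcal AU=f$ has $z\in L^2(0,T;V)$ and satisfies
$$
\begin{gathered}
u'=\gamma z+f_2,\qquad \tfrac d{dt}(z,\varphi)_H+(z,\varphi)_V+(u,\gamma\varphi)_2=(f_1,\varphi)_H\quad(\varphi\in W),\\
\tfrac12\tfrac d{dt}\|U\|^2+\|z\|_V^2=\operatorname{Re}(f,U).
\end{gathered}\tag{3}
$$
This follows by approximation with classical solutions.

**Theorem 3.** *Let $\mathcal V=V\times Y^{5/2}$. Then:*

* *(a) $\|(i\tau+\mathcal A)^{-1}\|\le C\langle\tau\rangle^{-1/2}$ for $\tau\in\mathbb R$, and the exponent is optimal;*
* *(b) $\int_0^\infty\|T_tU\|_{\mathcal V}^2\,dt\le C\|U\|^2$;*
* *(c) $\|\mathcal AT_t\|\le Ct^{-2}$;*
* *(d) for $t>0$, $T_t$ is compact and at most $Ct^{-2}$ of its singular values exceed $1/16$.*

*Proof.* Optimality in (a) is proved in §5.1.

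**The main estimate.** Let $(i\tau+\mathcal A)U=f$. Then $\|z\|_V^2\le\|U\|\|f\|$, and
$$
i\tau u=\gamma z+f_2,\qquad i\tau(z,\varphi)_H+(z,\varphi)_V+(u,\gamma\varphi)_2=(f_1,\varphi)_H\quad(\varphi\in W). \tag{4}
$$
We claim that
$$
\langle\tau\rangle^{1/4}\|U\|+\|u\|_{5/2}\le C\big(\|z\|_V+\langle\tau\rangle^{-3/4}\|f\|\big). \tag{5}
$$

We first bound $\|U\|$. For $|\tau|\le1$, take $\varphi=Eu$ and use $\|z\|_H\le C\|z\|_V$.

For $|\tau|\ge1$, the choice $\varphi=z$ gives
$$i\tau(\|z\|_H^2-\|u\|_2^2)+\|z\|_V^2=(f_1,z)_H+(u,f_2)_2 .$$
Its imaginary part yields $\|U\|^2\le2\|z\|_H^2+|\tau|^{-1}\|U\|\|f\|$.

Next take $K^2=|\tau|/4$ and $\varphi=z-E(I-P_K)\gamma z$. By Lemma 1,
$$\|\varphi\|_H\le C\|z\|_H,\quad\|\varphi\|_V\le C\|z\|_V,\quad\|z-\varphi\|_H\le CK^{-1/2}\|z\|_V,\quad\|\gamma\varphi\|_2\le K^2\|z\|_H .$$
Write $\|z\|_H^2=(z,\varphi)_H+(z,z-\varphi)_H$ and use (4) for the first term. This gives
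$$\|z\|_H^2\le\tfrac14\|U\|^2+C|\tau|^{-1}\big(\|z\|_V^2+\|U\|\|f\|\big)+C|\tau|^{-1/4}\|U\|\|z\|_V .$$
Combining the two inequalities and applying Young's inequality gives the bound for $\|U\|$ in (5).

Now take $K=\langle\tau\rangle^{1/2}$. Then $\|P_Ku\|_{5/2}\le\langle\tau\rangle^{1/4}\|U\|$. For $w\in Y^2$ with $P_Kw=0$, testing with $Ew$ gives
$$|(u,w)_2|\le C\big[K^{-3/2}(\langle\tau\rangle\|U\|+\|f\|)+\|z\|_V\big]\|w\|_{3/2}.$$
By duality this bounds $\|(I-P_K)u\|_{5/2}$, and (5) follows.

**(a)** Insert $\|z\|_V^2\le\|U\|\|f\|$ into (5) to get $\|U\|\le C\langle\tau\rangle^{-1/2}\|f\|$. The same bound holds for the adjoint, so $R_\tau=(i\tau+\mathcal A)^{-1}$ exists. By the Gearhart–Prüss theorem, $T_t$ is exponentially stable.

**(b)** The Fourier transform of $1_{t>0}T_tU$ is $R_\tau U$. By (3), the first component of $T_tU$ satisfies $\int_0^\infty\|z\|_V^2\,dt\le\frac12\|U\|^2$. Plancherel's theorem in $V$, estimate (5), and the integrability of $\langle\tau\rangle^{-3/2}$ give
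$$
\int_{\mathbb R}\big(\langle\tau\rangle^{1/2}\|R_\tau U\|^2+\|R_\tau U\|_{\mathcal V}^2\big)d\tau\le C\|U\|^2. \tag{6}
$$
Plancherel's theorem in $\mathcal V$ now gives (b).

**(c)** Estimate (6) also holds for $R_\tau^*=JR_{-\tau}J$. Moreover $\|\mathcal AR_\tau\|=\|I-i\tau R_\tau\|\le C\langle\tau\rangle^{1/2}$. For $U\in D(\mathcal A)$, the Fourier transform of $1_{t>0}t^2\mathcal AT_tU$ is $2\mathcal AR_\tau^3U$. By Fourier inversion and (6),
$$t^2|(\mathcal AT_tU,\tilde U)|\le C\int\langle\tau\rangle^{1/2}\|R_\tau U\|\,\|R_\tau^*\tilde U\|\,d\tau\le C\|U\|\|\tilde U\| .$$

**(d)** Fix a bounded extension operator from $H^1(\mathcal O)$ to $H^1$ of a three-dimensional torus. For $K\ge1$, require that $P_Ku=P_K\gamma z=0$ and that the Fourier coefficients of the extension of $v$ vanish at frequencies up to $\sqrt K$. These are at most $CK^2$ linear conditions, and they imply $\|U\|^2\le CK^{-1}\|U\|^2_{\mathcal V}$.

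Thus $\mathcal V\subset\mathcal H$ is compact, and the eigenvalues of the form $\|\cdot\|_{\mathcal V}^2$ in $\mathcal H$ satisfy $\lambda_j\ge c\sqrt j$. By (5), $D(\mathcal A)$ embeds in $\mathcal V$. Hence $\mathcal A^{-1}$ is compact, and by (c) so is $T_t$.

Let $U_1,\dots,U_n$ be orthonormal singular vectors of $T_t$ with singular values above $1/16$. For $s\le t$, contractivity gives $\|T_sU\|\ge\|U\|/16$ on their span. The sum $\sum_j\|T_sU_j\|_{\mathcal V}^2$ does not depend on the orthonormal basis of this span. Choose a basis whose images under $T_s$ are orthogonal in $\mathcal H$. Ky Fan's inequality then gives
$$\sum_{j\le n}\|T_sU_j\|^2_{\mathcal V}\ge16^{-2}\sum_{j\le n}\lambda_j\ge cn^{3/2}.$$
Integrate over $0<s<t$ and use (b). We get $ctn^{3/2}\le Cn$, so $n\le Ct^{-2}$. ∎

## 3. Well-posedness and smoothing

### 3.1 Reduction to $G=0$

Let $z_*\in V\cap\ker\gamma$ solve $(z_*,\varphi)_V=\langle G,\varphi\rangle$ for all $\varphi\in V\cap\ker\gamma$. Define $u_*\in Y^2$ by
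$$(u_*,w)_2=\langle G,Ew\rangle-(z_*,Ew)_V\qquad(w\in Y^2).$$
Subtracting $(z_*,u_*)$ replaces $G$ by $0$ and $F$ by $F(u_*+\cdot)$. The Lipschitz constants on corresponding sets do not change.

Under (P), the function $\mathcal E(U)=\frac12\|U\|^2+\Pi(u_*+u)$ is bounded on bounded sets and has bounded sublevel sets. An equilibrium has $z=0$, and $\bar u=u_*+u$ satisfies $\|\bar u\|_2^2+\langle F(\bar u),\bar u\rangle=(u_*,\bar u)_2$. So the set of equilibria is bounded.

These facts and the existence of a potential are all that we use from (P). From now on $G=0$, and $F,\Pi$ denote the translated functions.

### 3.2 The integral equation

For $r\in\mathbb R$ let $\mathcal H_r$ be the fractional power space with norm $\|\mathcal A^rU\|$. An invertible m-accretive operator has bounded imaginary powers, so these spaces form a complex interpolation scale [15]. The embeddings between them are compact, and $T_t$ is a contraction semigroup on each. By Theorem 3(c) and interpolation,
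$$
\|T_t\|_{\mathcal H_r\to\mathcal H_{r+\sigma}}\le C_\sigma t^{-2\sigma}\quad(\sigma\ge0),\qquad
\|I-T_t\|_{\mathcal H_{r+\sigma}\to\mathcal H_r}\le Ct^\sigma\quad(0\le\sigma\le1). \tag{7}
$$

For $g\in Y^{-2}$ put $Bg=\mathcal A(0,A^{-1}g)\in\mathcal H_{-1}$. If $g\in Y^0$, then $Bg=(\gamma^*g,0)\in\mathcal H$. The formula for $\mathcal A$ also gives $\|u\|_0\le\|\mathcal A^{-1}U\|$. Set
$$\alpha=1-\tfrac a2,\qquad\beta=\tfrac b2,\qquad\kappa=\tfrac12+\alpha-\beta=\tfrac{3-m}2>0,\qquad Z=\mathcal H_{-\alpha}.$$
Interpolation and (7) give
$$
\|u\|_a\le C\|U\|_Z,\qquad\|Bg\|_{\mathcal H_{-\beta}}\le C\|g\|_{-b},\qquad\|T_tBg\|_Z\le Ct^{2-m}\|g\|_{-b}. \tag{8}
$$
The last kernel is integrable at $0$ because $m<3$.

Every solution satisfies
$$
U(t)=T_tU_0+\int_0^tT_{t-s}f(s)\,ds,\qquad f=-BF(u). \tag{9}
$$
To see this, mollify $U$ and $g=-F(u)$ in time. Then $\gamma z_\epsilon=u_\epsilon'\in Y^2$, so $U_\epsilon-(0,A^{-1}g_\epsilon)\in D(\mathcal A)$ and $U_\epsilon'+\mathcal AU_\epsilon=Bg_\epsilon$. Pass to the limit in Duhamel's formula, using weak continuity.

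Fix $R>0$. Replace $F$ temporarily by $F\circ\pi_R$, where $\pi_R$ is the nearest-point projection of $Y^a$ onto the closed convex set $\{\|u\|_2\le R\}$. The nonlinearity in (9) is then bounded and globally Lipschitz from $Z$ to $\mathcal H_{-\beta}$. By (8) and the contraction principle, (9) has a unique solution in $C([0,\infty);Z)$. On bounded time intervals it depends Lipschitz continuously on $U_0\in Z$.

### 3.3 Regularity of the truncated solution

Put
$$\mathcal Gf(t)=\int_0^tT_{t-s}f(s)\,ds-\mathcal A^{-1}f(t)+\mathcal A^{-1}T_tf(0).$$
Let $C^{0,\theta}$ denote the Hölder class, with $\theta=0$ meaning continuous. For $0\le\theta\le1$ and $r<\frac12+\theta-\beta$, we claim that
$$
\mathcal G:C^{0,\theta}([0,T];\mathcal H_{-\beta})\to C([0,T];\mathcal H_r)\quad\text{is bounded}. \tag{10}
$$

Let $0\le\sigma<1/2$. By (7), $\mathcal G$ maps $C(\mathcal H_{-\beta})$ to $C(\mathcal H_{\sigma-\beta})$, which settles $\theta=0$. For $f\in C^1$, integration by parts gives
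$$\mathcal Gf=-\mathcal A^{-1}\int_0^tT_{t-s}f'(s)\,ds,$$
so $\mathcal G$ maps $C^1(\mathcal H_{-\beta})$ to $C(\mathcal H_{1+\sigma-\beta})$.

For $\theta>0$, mollification gives $f=\sum_{j\ge0}f_j$ with $\|f_j\|_\infty+2^{-j}\|f_j'\|_\infty\le C2^{-j\theta}$. For $0\le\theta'<\theta$, interpolation bounds the norm of $\mathcal Gf_j$ in $C(\mathcal H_{\theta'+\sigma-\beta})$ by $C2^{-j(\theta-\theta')}$. Summing over $j$ proves (10).

Put $\widehat U=U-\mathcal A^{-1}f$. Equation (9) gives
$$\widehat U(t)=T_t\widehat U(0)+\mathcal Gf(t),\qquad U(h)-U_0=(T_h-I)\widehat U(0)+\int_0^hT_{h-s}\big(f(s)-f(0)\big)ds .$$
The last integral has $Z$-norm at most $C_Rh^{3-m}\sup_{s\le h}\|U(s)-U_0\|_Z$, which can be absorbed for small $h$. So if $\widehat U(0)\in\mathcal H_{\theta-\alpha}$ with $0\le\theta\le1$, then $\|U(h)-U_0\|_Z\le Ch^\theta$. Lipschitz dependence on the data propagates this bound in time. Together with (10), this proves
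$$
\widehat U(0)\in\mathcal H_{\theta-\alpha}\ \Longrightarrow\ U\in C^{0,\theta}([0,T];Z)\ \text{ and }\ \mathcal Gf\in C([0,T];\mathcal H_r)\ \text{ for }r<\theta-\alpha+\kappa. \tag{11}
$$

Fix $\rho=\frac12\min(\kappa,1-\beta)>0$. If $U_0\in\mathcal H$, then (11) applies with $\theta=\alpha$. Hence $U(t)-T_tU_0$ lies in $C([0,T];\mathcal H_\rho)$, with a bound that is uniform for bounded $U_0$. In particular $U\in C([0,T];\mathcal H)$. Interpolating this term between $Z$ and $\mathcal H_\rho$ gives continuous dependence in $\mathcal H$.

By (7) and (11), restarting at any positive time raises $\theta$ by $\kappa/2$. After finitely many restarts we reach $\theta=1$. Therefore, on every interval $[t_0,T]$ with $t_0>0$, and uniformly for bounded $U_0$:
$$
\begin{gathered}
U\text{ is bounded in }\mathcal H_\rho\text{ and Lipschitz in time with values in }Z;\\
\widehat U\text{ is bounded and continuous in }\mathcal H_r\text{ for }r<\tfrac32-\beta .
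\end{gathered}\tag{12}
$$
If $b<1$ we may take $r=1$. Then $U'=-\mathcal A\widehat U$ is bounded and continuous in $\mathcal H$ on $[t_0,T]$.

### 3.4 Removing the truncation, and the energy identity

As long as $\|u\|_2\le R$, we have $\widehat U=(z,u+A^{-1}F(u))$. By (12), $F(u(t))$ is locally Lipschitz in $t>0$ with values in $Y^{-2}$. Write $\dot F$ for its time derivative. For $t>0$, $\widehat U$ is a mild solution of
$$\widehat U'+\mathcal A\widehat U=(0,A^{-1}\dot F),$$
and the right side is locally bounded in $\mathcal H$. Applying (3) shows that $U$ is a solution in the sense of §1.1 and that
$$
\tfrac d{dt}\big(\tfrac12\|U\|^2+\langle F(u),u\rangle\big)+\|z\|_V^2=\langle\dot F,u\rangle. \tag{13}
$$
Since $R$ is arbitrary, we obtain a unique maximal solution with the stated continuity properties. It is global unless $\|u\|_2$ becomes unbounded in finite time.

Suppose $F=\Pi'$, and put $w=u(t+h)-u(t)$. By (2) and (12),
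$$\Pi(u(t+h))-\Pi(u(t))-\langle F(u(t)),w\rangle=O(\|w\|_a\|w\|_b)=o(h),$$
locally uniformly in $t>0$. Hence $\langle F(u),u\rangle-\Pi(u)$ is locally Lipschitz, with derivative $\langle\dot F,u\rangle$. Subtract this from (13) and use continuity at $t=0$:
$$
\mathcal E(U(t))+\int_0^t\|z\|_V^2\,ds=\mathcal E(U_0). \tag{14}
$$

## 4. Proof of Theorem 1

**Existence of the attractor.** Assume (P). By (14) and §3.1, solutions are global and orbits of bounded sets are bounded. By (12), $S_t$ maps bounded sets to precompact sets for $t>0$. If $\mathcal E$ is constant along an orbit, then $z=0$ and the orbit is stationary.

We now use the standard theorem on gradient systems [16, Corollary 7.5.7]. It applies to an asymptotically smooth semiflow with a bounded set of equilibria and a strict Lyapunov function that is bounded on bounded sets and has bounded sublevel sets. It gives a compact global attractor equal to the unstable set of the equilibria. In particular, (D) holds.

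Now assume only (D). Let $\mathfrak B_0$ be a bounded absorbing set, with $S_t\mathfrak B_0\subset\mathfrak B_0$ for $t\ge t_1$. The set
$$\mathfrak B=\overline{\textstyle\bigcup_{t\ge t_1+1}S_t\mathfrak B_0}\subset\overline{\mathfrak B_0}$$
is absorbing and forward invariant. By (12) it is bounded in $\mathcal H_\rho$, hence compact, and trajectories in it are uniformly Lipschitz in time with values in $Z$. So $\mathfrak A=\bigcap_{t\ge0}S_t\mathfrak B$ is the global attractor. This proves statement 1. Statement 4 follows from §3.3 and the invariance of $\mathfrak A$.

**Covering.** Let $\mathfrak C$ be either $\mathfrak A$ or $\mathfrak B$, and let $L$ be the corresponding constant in (2). By (8) and (9), the difference $D$ of two trajectories in $\mathfrak C$ satisfies
$$\|D(t)-T_tD(0)\|_Z\le CLt^{3-m}\sup_{s\le t}\|D(s)\|_Z .$$
Choose $t_*=c(1+L)^{-1/(3-m)}\le1$ so that $CLt_*^{3-m}\le1/17$. Then $\sup_{s\le t_*}\|D(s)\|_Z\le\frac{17}{16}\|D(0)\|_Z$, and therefore
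$$\|D(t_*)-T_{t_*}D(0)\|_Z\le\tfrac1{16}\|D(0)\|_Z .$$

The isometry $\mathcal A^{-\alpha}:Z\to\mathcal H$ commutes with $T_t$. By Theorem 3(d), there is an operator $\Theta$ on $Z$ with
$$\|\Theta\|\le1,\qquad\|T_{t_*}-\Theta\|\le\tfrac1{16},\qquad n:=\operatorname{rank}\Theta\le Ct_*^{-2}\le C(1+L)^{2/(3-m)} .$$
Thus
$$\|D(t_*)\|_Z\le\tfrac18\|D(0)\|_Z+\|\Theta D(0)\|_Z .$$

An $n$-dimensional ball of radius $r$ is covered by $17^n$ balls of radius $r/8$. So $S_{t_*}$ maps each subset of $\mathfrak C$ of $Z$-diameter at most $r$ onto a union of at most $17^n$ sets of diameter at most $r/2$. By induction, with $r_0=\operatorname{diam}_Z\mathfrak C$,
$$
S_{kt_*}\mathfrak C\text{ is a union of at most }17^{nk}\text{ sets of }Z\text{-diameter at most }2^{-k}r_0. \tag{15}
$$

Taking $\mathfrak C=\mathfrak A$ shows that the fractal dimension of $\mathfrak A$ in $Z$ is at most $n\log_217$. On the set $\mathfrak B$, interpolation gives
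$$
\|U-\tilde U\|\le C_{\mathfrak B}\|U-\tilde U\|_Z^{\rho/(\rho+\alpha)}. \tag{16}
$$
So passing from $Z$ to $\mathcal H$ multiplies the dimension by at most $1+\alpha/\rho$, which depends only on $a,b$. This proves statement 2.

**Exponential attractor.** Take $\mathfrak C=\mathfrak B$. Choose one point from each set in (15), and call the resulting finite set $\mathfrak E_k$. Put
$$\mathfrak M=\overline{\textstyle\bigcup_{k\ge0,\ t\ge0}S_t\mathfrak E_k}\subset\mathfrak B .$$
This set is compact and forward invariant. For $t\ge kt_*$, the set $S_t\mathfrak B$ lies within $Z$-distance $2^{-k}r_0$ of $\mathfrak M$.

The part of the union outside $S_{kt_*}\mathfrak B$ lies on at most $k17^{nk}$ curves, each of $Z$-length $O(k)$. Hence $O(k^22^k17^{nk})$ sets of diameter $O(2^{-k})$ cover $\mathfrak M$. Its dimension in $Z$ is therefore at most $1+n\log_217$. Now (16) gives statement 3. ∎

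## 5. Proof of Theorem 2

We use two large parameters. We choose $M$ first, and then $K\ge M^2$ large depending on $M$. Constants denoted by $C$ or hidden in $O(\cdot)$ are independent of both. Constants $C_K$ may depend on both. Errors are measured in the Euclidean norm for vectors and in the operator norm for matrices.

Fix $\zeta\in C_c^\infty((-2,2))$ with $\zeta=1$ on $[-1,1]$.

### 5.1 Wave packets

Choose a small $\ell>0$ and a real $\chi\in C_c^\infty(\Omega)$ with $\sum_{k\in\mathbb Z^2}\chi^2(x+\ell k)=2\ell^{-2}$. Let $\xi_1,\dots,\xi_N$ be the points of $(2\pi/\ell)\mathbb Z^2$ with $K\le|\xi|\le2K$ and positive first coordinate. Then $N\ge cK^2$, and the functions $\chi_j=\chi\cos(\xi_j\cdot x)$ are orthonormal in $L^2(\Omega)$. Put
$$\tau_j=|\xi_j|^2,\qquad e_j=-\tau_j^{-1}\Delta\chi_j,\qquad\varphi_j=\tau_j^{-1}\big(K\zeta'(Kx_3)\nabla\chi_j,\ -\zeta(Kx_3)\Delta\chi_j\big).$$
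The field $\varphi_j$ is solenoidal. For large $K$ it lies in $W$, and $\gamma\varphi_j=e_j$. Define coordinates
$$p_j=(z,\varphi_j)_H,\qquad q_j=q_j(u)=\tau_j(u,e_j)_0 .$$
We abbreviate $(u,e)_2=((u,e_j)_2)_{j\le N}$, $\tau q=(\tau_jq_j)_{j\le N}$, $h\cdot e=\sum_jh_je_j$, and so on.

**Lemma 2.** *The Gram matrices of $(e_j)$ in $Y^0$ and of $(\varphi_j)$ in $H$ are $I+O(K^{-1})$. For $z\in V$, $u\in Y^2$ and $0\le s\le2$,*
$$
\begin{aligned}
|(\gamma z,e)_0-p|&\le CK^{-3/2}\|z\|_V, & |(z,\varphi)_V|&\le CK^{1/2}\|z\|_V,\\
|(u,e)_2-\tau q|&\le CK\|u\|_2, & |q(u)|&\le CK^{2-s}\|u\|_s .
\end{aligned}
$$
*Moreover, $|q(u)|\to0$ as $K\to\infty$ for each fixed $u\in Y^2$.*

*Proof.* Multiplication by a fixed $\psi\in C_c^\infty$ maps $H^s(\mathbb R^2/\ell\mathbb Z^2)$ boundedly into $H^s(\mathbb R^2)$. Hence for all real $s$,
$$\Big\|\sum_jc_j\,\psi\, e^{\pm i\xi_j\cdot x}\Big\|_{H^s}\le C_{\psi,s}K^s|c| .$$
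By the Leibniz rule,
$$\|c\cdot e\|_{H^s}\le C_sK^s|c|,\qquad\Big\|\sum c_j(e_j-\chi_j)\Big\|_{L^2}\le CK^{-1}|c|,\qquad\Big\|\sum c_j(\Delta^2-\tau_j^2)e_j\Big\|_{H^{-2}}\le CK|c| .$$
The fields $\varphi_j$ are supported in a layer of thickness $2/K$ below $\operatorname{supp}\chi$. So in the same way,
$$\|c\cdot\varphi\|_V\le CK^{1/2}|c|,\qquad\|c\cdot\varphi\|_{L^2_{x_3}H^s_{x_1,x_2}}\le C_sK^{s-1/2}|c| .$$

The Gram estimates follow with $s=0$. The four inequalities follow by duality. For the first one, use $p_j-(\gamma z,e_j)_0=(v,\varphi_j)_{L^2(\mathcal O)}$ and $s=-1$.

Finally, the maps $q$ are uniformly bounded on $H^2_0$, and $|q(u)|=O(K^{-1})$ for each $u\in C_c^\infty(\Omega)$. Density gives the last claim. ∎

**Optimality in Theorem 3(a).** Solve $(\mathcal A-i\tau_1)U=(\varphi_1,0)$. The first equation in (4) and Lemma 2 give $p_1=-iq_1+O(K^{-3/2}\|z\|_V)$. Test the second equation with $\varphi_1$. The terms $-i\tau_1p_1$ and $\tau_1q_1$ cancel to leading order, leaving
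$$\tfrac12\le\|\varphi_1\|_H^2\le C\big(K^{1/2}\|z\|_V+K\|U\|\big).$$
Since $\|z\|_V^2\le C\|U\|$, it follows that $\|U\|\ge c/K\ge c\tau_1^{-1/2}$. This completes the proof of Theorem 3.

### 5.2 The potential

Let $e_0$ be a first eigenfunction of $A$, with $\|e_0\|_0=1$ and eigenvalue $\lambda_0$. Put
$$\Phi=(z_\Phi,u_\Phi)=(1+\mathcal A)^{-1}Be_0 .$$
Since $u_\Phi=\gamma z_\Phi$, we have $k_0:=(u_\Phi,e_0)_0=\|\Phi\|^2+\|z_\Phi\|_V^2>0$. Define
$$y(u)=(u,e_0)_0/k_0,\qquad\hat q(u)=q(u)-y(u)\,q(u_\Phi).$$
By Lemma 2, $|\hat q(u)|\le CK^{2-s}\|u\|_s$ for $0\le s\le2$, and we may take $K$ so large that $M|q(u_\Phi)|\le1$.

Put $\mu=MK$ and $\delta=K^{-4}$. For $(y,q)\in\mathbb R\times\mathbb R^N$ define
$$\Psi(y,q)=2\mu\,\zeta\Big(\frac{|q|}{\delta y}\Big)\sum_j\tau_j^{-1}\sin(2\tau_j\log y)\,q_j^2\quad(y>0),\qquad\Psi=0\quad(y\le0).$$
The potential and the force are
$$\Pi_K(u)=-\zeta(y(u))\Big[\tfrac12k_0\,y(u)^2+\Psi\big(y(u),\hat q(u)\big)\Big],\qquad F_K=\Pi_K' .$$

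The function $\Psi$ is smooth away from the origin and vanishes quadratically there. On its support $|q|\le2\delta y$. Hence $\Psi\in C^{1,1}$, with
$$|\partial_q^2\Psi|\le C\mu K^{-2},\qquad|\partial_y\partial_q\Psi|\le C\mu\delta,\qquad|\partial_y^2\Psi|\le C\mu K^2\delta^2 .$$
The same bounds hold for $\zeta(y)\Psi$. Therefore, for $m\le3$,
$$
\operatorname{Lip}(F_K:Y^a\to Y^{-b})\le C\big(\mu K^{-2}K^{2-a}K^{2-b}+\mu\delta K^2+1\big)\le CMK^{3-m}. \tag{17}
$$

The potential $\Pi_K$ is bounded, and $F_K$ takes values in a bounded subset of $\operatorname{span}(e_0,\dots,e_N)$. So $F_K$ satisfies (P) and also has type $(2,0)$. By Theorem 1 it has a global attractor $\mathfrak A_K$.

**Proposition 4.** *For a suitable fixed $M$ and all large $K$, $\dim_H\mathfrak A_K\ge N$.*

*Proof.* **Step 1: the equation near a clock orbit.** Along $U_c(t)=e^t\Phi$ we have $y=e^t$ and $\hat q=0$. So $-F_K(u_c)=e^te_0$ for $t\le-1$, and $U_c$ is a solution for these times. Differentiating $F_K$ and using $M|q(u_\Phi)|\le1$, we find that in $Y^0$,
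$$-F_K'(u_c(t))u=h\cdot e+O(K\|u\|_2),\qquad h_j=4\mu\sin(2\tau_jt)\,q_j(u).$$

For small $\epsilon=\epsilon_K>0$, both cutoffs equal $1$ at $u_c(t)+u$ whenever $\|u\|_2\le\epsilon e^t$ and $t\le-1$. At these points the third derivatives of $\Pi_K$ are bounded by $C_Ke^{-t}$. After decreasing $\epsilon$, the Taylor remainder
$$F_K(u_c+u)-F_K(u_c)-F_K'(u_c)u$$
is therefore $1$-Lipschitz from this ball of $Y^2$ into $Y^0$. Extend it to all of $Y^2$ by composing with the radial retraction onto the ball.

This defines a *modified equation* for $U-U_c$ on $t\le-1$. It is globally Lipschitz, has the zero solution, and agrees with the true equation where $\|u-u_c\|_2\le\epsilon e^t$. The difference $D=(z,u)$ of any two of its solutions satisfies
$$D'+\mathcal AD=B(h\cdot e+g),\qquad\|g\|_0\le CK\|D\| .$$

Put $\mathfrak r=K^{1/2}\|z\|_V+K\|D\|$. The coordinates of $D$ satisfy $|p|+|q|\le C\|D\|$. By (3) and Lemma 2,
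$$
\begin{gathered}
q'=\tau p+O(\mathfrak r),\qquad p'=-\tau q+h+O(\mathfrak r),\\
\tfrac12\tfrac d{dt}\|D\|^2+\|z\|_V^2=h\cdot p+O(\mathfrak r\|D\|).
\end{gathered}\tag{18}
$$
Consequently $E_\perp:=\|D\|^2-|p|^2-|q|^2$ satisfies
$$
\tfrac12E_\perp'=-\|z\|_V^2+O(\mathfrak r\|D\|). \tag{19}
$$

**Step 2: parametric resonance.** Put $\theta_j=\tau_jt$ and
$$X_j=\big(p_j\cos\theta_j+q_j\sin\theta_j,\ -p_j\sin\theta_j+q_j\cos\theta_j\big)^{\mathsf T}.$$
By (18), $X_j'=\mu\Gamma(\theta_j)X_j$ up to an error vector of size $O(\mathfrak r)$, where
$$\Gamma(\theta)=4\sin2\theta\begin{pmatrix}\sin\theta\cos\theta&\cos^2\theta\\-\sin^2\theta&-\sin\theta\cos\theta\end{pmatrix}.$$
The mean of $\Gamma$ is $\operatorname{diag}(1,-1)$. Let $\Gamma_1$ be a periodic primitive of $\Gamma-\operatorname{diag}(1,-1)$, and put
$$(X_j^+,X_j^-)^{\mathsf T}=\big(I-\mu\tau_j^{-1}\Gamma_1(\theta_j)\big)X_j .$$
This change of variables is $I+O(M/K)$. Since $\mu^2K^{-2}=M^2\le K$, we obtain
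$$
(X^\pm)'=\pm\mu X^\pm+O(\mathfrak r). \tag{20}
$$

**Step 3: a cone inequality.** Define the time-dependent quadratic form
$$Q=|X^+|^2-|X^-|^2-E_\perp .$$
We have $|X^+|^2+|X^-|^2+E_\perp=(1+O(M/K))\|D\|^2$. So for large $K$,
$$
Q\le2|X^+|^2-\tfrac12\|D\|^2. \tag{21}
$$
By (19), (20) and Young's inequality, $Q'\ge2\mu|X^+|^2-C_1K\|D\|^2$, with $C_1$ independent of $M$ and $K$. Fix $M=2C_1+2$. Then (21) gives
$$
Q'\ge\mu Q+\|D\|^2. \tag{22}
$$

**Step 4: an $N$-dimensional family.** For $s<-2$ and $c\in\mathbb R^N$, start the modified equation at time $s$ from
$$\Big(\sum_jc_j\cos(\tau_js)\,\varphi_j,\ \ \sum_jc_j\tau_j^{-1}\sin(\tau_js)\,e_j\Big).$$
By Lemma 2, this vector has
$$X^+=c+O(|c|M/K),\qquad X^-=O(|c|M/K),\qquad E_\perp=O(|c|^2/K).$$
So $Q(s)\ge|c|^2/2$.

The data depend linearly on $c$. Apply (21) and (22) to the difference of two such solutions. They show that the continuous map $c\mapsto X^+(-1)$ of $\mathbb R^N$ multiplies distances by at least $1/2$. Its range is therefore closed, and it is open by invariance of domain. So the map is onto.

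Given $\omega\in\mathbb R^N$, let $D_s$ be the solution in this family with $X^+(-1)=\omega$. Apply (21) and (22) to its difference with the zero solution:
$$\int_s^{-1}e^{-\mu t}\|D_s(t)\|^2\,dt\le2e^{\mu}|\omega|^2 .$$
By Gronwall's inequality, $\|D_s(t)\|\le C_K\|D_s(t')\|$ whenever $s\le t-1\le t'\le t$. Since $\mu\ge2$, it follows that
$$\|D_s(t)\|\le C_Ke^{\mu t/2}|\omega|\le C_Ke^t|\omega|\qquad(s+1\le t\le-1),$$
with $C_K$ independent of $s$.

Suppose $|\omega|\le\epsilon/C_K$. Then $U_c+D_s$ solves the true equation on $[s+1,-1]$ and is bounded independently of $s$. Hence the distance from $U_c(-1)+D_s(-1)$ to $\mathfrak A_K$ tends to $0$ as $s\to-\infty$.

Since $\mathfrak A_K$ is compact, the image of $\mathfrak A_K-U_c(-1)$ under the bounded linear map $X^+|_{t=-1}$ contains $\omega$. So this image contains a ball of $\mathbb R^N$, and $\dim_H\mathfrak A_K\ge N$. ∎

### 5.3 Conclusion

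**The case $m<3$.** Take $K=cL^{1/(3-m)}$ with $c$ small. By (17), the Lipschitz constant of $F_K$ is at most $L$. Proposition 4 gives $\dim_H\mathfrak A_K\ge c'L^{2/(3-m)}$. This proves Theorem 2(1).

**The case $m=3$.** Choose $K_n\to\infty$. By (17), the forces $F_{K_n}$ have uniformly bounded Lipschitz constants.

Put $s_n=2^{-n}$ and $I_n=[0.9s_n,\,1.1s_n]$ for $n\ge1$. Let $k:\mathbb R\to\mathbb R$ be a compactly supported Lipschitz function equal to $-\lambda_0s_n$ on each $I_n$. Choose $r_n>0$ so small that
$$r_n\Big(2k_0+\sup_{\mathfrak A_{K_n}}\|U\|\Big)<\frac{s_n}{10},\qquad r_n^2\sup|\Pi_{K_n}|+r_n\sup\|F_{K_n}\|_{-b}\le2^{-n}.$$
Define
$$\Pi(u)=\int_0^{(u,e_0)_0}k(s)\,ds+\sum_nr_n^2\,\Pi_{K_n}\Big(\frac{u-s_ne_0}{r_n}\Big),\qquad F=\Pi' .$$
The series and its derivative converge uniformly. So $\Pi$ and $F$ are bounded, and (P) holds.

The $n$-th term is supported in the slab $\{(u,e_0)_0\in I_n\}$, and these slabs are disjoint. Splitting a line segment at the slab boundaries shows that the partial sums have uniformly Lipschitz derivatives. Hence $F$ satisfies (2) globally.

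In the $n$-th slab,
$$F(u)=-A(s_ne_0)+r_nF_{K_n}\big((u-s_ne_0)/r_n\big).$$
The displacements of the set $(0,s_ne_0)+r_n\mathfrak A_{K_n}$ lie in this slab, so this set consists of complete trajectories for $F$. The union of these sets over $n$ is bounded, and by Proposition 4 it has infinite Hausdorff dimension.

Any closed set that uniformly attracts the solutions starting in bounded sets must contain this union. This proves Theorem 2(2). ∎

## References

1. I. Chueshov, I. Ryzhkova, *A global attractor for a fluid–plate interaction model*, Commun. Pure Appl. Anal. 12 (2013); arXiv:1109.4324.
2. I. Chueshov, I. Ryzhkova, *On the interaction of an elastic wall with a Poiseuille-type flow*, Ukrainian Math. J. 65 (2013); arXiv:1212.1774.
3. I. Chueshov, I. Ryzhkova, *Unsteady interaction of a viscous fluid with an elastic shell modeled by full von Karman equations*, J. Differential Equations 254 (2013); arXiv:1112.6094.
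4. I. Ryzhkova, *On an attractor for strong solutions to interactive fluid-plate system without rotational inertia*, arXiv:2307.11262.
5. G. Avalos, F. Bucci, *Exponential decay properties of a mathematical model for a certain fluid-structure interaction*, arXiv:1403.6281.
6. M. Badra, T. Takahashi, *Gevrey regularity for a system coupling the Navier–Stokes system with a beam: the non-flat case*, arXiv:1910.07301.
7. G. Avalos, D. McKnight, S. McKnight, *Gevrey regularity for a fluid-structure interaction model*, arXiv:2408.12000.
8. A. Ilyin, A. Kostianko, S. Zelik, *Sharp bounds on the attractor dimensions for damped wave equations*, arXiv:2409.18801.
9. M. Wakaiki, *Characterizations of the Crandall–Pazy class of $C_0$-semigroups on Hilbert spaces and their application to decay estimates*, arXiv:2410.19387.
10. A. Savostianov, S. Zelik, *Smooth attractors for the quintic wave equations with fractional damping*, arXiv:1306.2294.
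11. M. Efendiev, A. Miranville, S. Zelik, *Exponential attractors for a nonlinear reaction-diffusion system in $\mathbb R^3$*, C. R. Acad. Sci. Paris 330 (2000).
12. A. Eden, V. Kalantarov, S. Zelik, *Counterexamples to regularity of Mañé projections in the theory of attractors*, Russian Math. Surveys 68 (2013).
13. M. Geissert, H. Heck, M. Hieber, *On the equation div $u=g$ and Bogovskii's operator in Sobolev spaces of negative order*, Oper. Theory Adv. Appl. 168 (2006).
14. S. Chandler-Wilde, D. Hewett, A. Moiola, *Interpolation of Hilbert and Sobolev spaces: quantitative estimates and counterexamples*, Mathematika 61 (2015).
15. A. Lunardi, *Interpolation Theory*, 3rd ed., Edizioni della Normale, 2018, Chapter 4.
16. I. Chueshov, I. Lasiecka, *Von Karman Evolution Equations*, Springer, 2010.
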